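\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of an integral gradient estimate]{A short proof of the
sharp integral gradient estimate on K\"{a}hler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the integral gradient estimate of Munteanu and Wang for positive
harmonic functions on K\"{a}hler manifolds by computing the divergence of one
explicit vector field. The proof also removes the $\epsilon$ from their
estimate, and in complex dimension $m$ it enlarges the range of exponents from
$p\leq 2m+4$ to $p\leq 4(m+1)^{2}$.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the growth rate of positive harmonic functions
under a lower Ricci bound. If $(M^{n},g)$ is complete and
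$\mathrm{Ric}\geq -(n-1)K$, then Yau's gradient estimate \cite{Y,CY}, in the
sharp form given in \cite{LW}, bounds $|\nabla \ln u|^{2}$ by $(n-1)^{2}K$ for
every harmonic $u>0$. Real hyperbolic space attains this bound.

Suppose that $M$ is K\"{a}hler of complex dimension $m$, and that
$\mathrm{Ric}\geq -2(m+1)$, the value for $\mathbb{CH}^{m}$. Yau's bound
becomes $4m^{2}+2m-2$, and G. Liu \cite{Liu} showed that it can be lowered when
$m\geq 2$. The Poisson kernel of $\mathbb{CH}^{m}$ has $|\nabla \ln u|=2m$, and
Munteanu and Wang \cite{MW} asked whether $|\nabla \ln u|\leq 2m$ always holds.
Extending work of Munteanu \cite{M} for $p=2$, they proved an averaged version:
\begin{equation}
\int_{M}u|\nabla \ln u|^{p}\phi ^{2}\leq \left( (2m)^{p}+\epsilon \right)
\int_{M}u\phi ^{2}+\frac{c(m)}{\epsilon }\int_{M}u|\nabla \phi |^{2}
\label{MW}
\end{equation}
for $0\leq p\leq 2m+4$, all $\epsilon >0$ and all cut-off functions $\phi$
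\cite[Theorem 1.1]{MW}. By a cut-off function we always mean a Lipschitz
function with compact support.

We give a short proof of the following statement, which contains (\ref{MW}).

\begin{theorem}
\label{A}Suppose that $u$ is a positive harmonic function on a complete
K\"{a}hler manifold $(M^{m},g)$ with $\mathrm{Ric}\geq -2(m+1)$. If
$0\leq p\leq 4(m+1)^{2}$, then
\begin{equation}
\int_{M}u|\nabla \ln u|^{p}\phi ^{2}\leq (2m)^{p}\int_{M}u\phi ^{2}
+c(m)\int_{M}u|\nabla \phi |^{2}  \label{main}
\end{equation}
for every cut-off function $\phi$.
\end{theorem}

Here is the idea. Put $q=|\nabla \ln u|^{2}/(4m^{2})$. We split
$\partial q=a+b$, where $a$ comes from the $(2,0)$ part of the Hessian of
$\ln u$ and $b$ from the $(1,1)$ part, in such a way that both vanish for the
Poisson kernel of $\mathbb{CH}^{m}$. The divergences of $a$ and $b$ with
respect to the measure $u\,dV$ contain the same uncontrolled term, with
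coefficients $m+2$ and $-m$. It therefore disappears from the divergence of
$ma+(m+2)b$. Inserting a weight $q^{k}$ then costs only a quadratic form in $a$
and $b$, and the theorem comes down to the sign of a $2\times 2$ determinant.
There is one integration by parts. The only result quoted in the proof is Yau's
estimate, with an arbitrary dimensional constant.

Several ingredients are borrowed. The separate treatment of the two parts of
the Hessian is due to Munteanu \cite{M}. The weights $q^{k}$ and the comparison
with the Hessian of the model function are taken from \cite{MW}, and the ratio
$m:(m+2)$ can be seen in the boundary terms of both papers. The search for a
vector field that vanishes on the model and has a sum of squares in its
divergence goes back to Obata \cite{O} and Jerison and Lee \cite{JL}; see
\cite{BM,CWW} for related computations on compact K\"{a}hler manifolds. Our
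contribution is to carry out the cancellation pointwise, before the weight is
introduced. This replaces the chain of weighted integral inequalities in
\cite{MW}, where the uncontrolled term drops out only for $k=m$. It also makes
a separate Hessian estimate for the cut-off terms unnecessary. The pointwise
question is not settled here.

For $p\geq 2$, denote the bottom of the spectrum of the $p$-Laplacian by
\begin{equation*}
\lambda _{1,p}(M)=\inf_{\psi \in C_{0}^{\infty }(M)\setminus \{0\}}
\frac{\int_{M}|\nabla \psi |^{p}}{\int_{M}|\psi |^{p}},
\end{equation*}
and write $\lambda _{1}=\lambda _{1,2}$. Under our curvature assumption
$\lambda _{1}(M)\leq m^{2}$, by \cite{M}. When equality holds,
\cite[Theorem 1.2]{MW} extends (\ref{MW}) to all exponents by an iteration. We
obtain this from Taylor's formula, again without $\epsilon$.

\begin{theorem}
\label{B}In the setting of Theorem \ref{A}, suppose also that
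$\lambda _{1}(M)=m^{2}$. Then (\ref{main}) holds for every $p\geq 0$, with a
constant $c(p,m)$ in place of $c(m)$.
\end{theorem}

The larger range of exponents carries over to the spectral estimate
\cite[Theorem 1.3]{MW}, whose first part was proved there for $p\leq 2m+4$.

\begin{theorem}
\label{C}A complete K\"{a}hler manifold $(M^{m},g)$ with
$\mathrm{Ric}\geq -2(m+1)$ satisfies
\begin{equation}
\lambda _{1,p}(M)\leq \left( \frac{2m}{p}\right) ^{p}  \label{spec}
\end{equation}
for $2\leq p\leq 4(m+1)^{2}$. If $\lambda _{1}(M)=m^{2}$, then (\ref{spec})
holds with equality for all $p\geq 2$.
\end{theorem}

Section \ref{S1} contains the complete proofs of Theorems \ref{A} and \ref{B}.
The other two sections are applications. Theorem \ref{C} is deduced in Section
\ref{S2}, and Section \ref{S3} shortens the analysis of equality on which the
splitting theorem of \cite{MW} rests.

\section{Proof of the integral gradient estimate\label{S1}}

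We keep the normalization of \cite{M,MW}. Given an orthonormal frame
$\{e_{\alpha },Je_{\alpha }\}_{\alpha =1}^{m}$, subscripts on a function denote
covariant derivatives along
$\nu _{\alpha }=\frac{1}{2}(e_{\alpha }-\sqrt{-1}Je_{\alpha })$ and
$\bar{\nu}_{\alpha }$. Derivatives of a tensor follow a comma, and repeated
indices are summed. For $(1,0)$-forms we write
$X\cdot Y=\mathrm{Re}(X_{\alpha }\overline{Y_{\alpha }})$, and norms of complex
tensors are computed from their components in this frame. A real function $v$
has $\Delta v=4v_{\alpha \bar{\alpha}}$ and
$|\nabla v|^{2}=4|\partial v|^{2}$, and it satisfies the Ricci identities
\begin{equation}
v_{\alpha \beta \bar{\alpha}}=v_{\alpha \bar{\alpha}\beta }
+R_{\beta \bar{\gamma}}v_{\gamma },\qquad
v_{\alpha \bar{\beta}\bar{\alpha}}=v_{\alpha \bar{\alpha}\bar{\beta}}.
\label{ricci}
\end{equation}
The curvature assumption reads
$R_{\alpha \bar{\beta}}\geq -(m+1)\delta _{\alpha \beta }$. Under it, the local
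form of Yau's estimate \cite{CY} states that
\begin{equation}
|\nabla \ln u|(x)\leq c(m)\quad \text{if }u\text{ is positive and harmonic on }
B(x,1).  \label{yau}
\end{equation}
We prove Theorem \ref{A} in a local form, which also applies to the Green's
function.

\begin{theorem}
\label{A'}Let $\phi$ be a cut-off function on a complete K\"{a}hler manifold
$(M^{m},g)$ with $\mathrm{Ric}\geq -2(m+1)$, and let $u$ be positive and
harmonic on the open $1$-neighborhood of $\mathrm{supp}\,\phi$. Then
(\ref{main}) holds for $0\leq p\leq 4(m+1)^{2}$.
\end{theorem}

\begin{proof}
Write $u=e^{-mf}$ and $q=|\partial f|^{2}$. Then $|\nabla \ln u|^{2}=4m^{2}q$,
and $\Delta u=0$ becomes $f_{\alpha \bar{\alpha}}=mq$. The weighted divergence
of a $(1,0)$-form $X$ is
\begin{equation*}
DX=u^{-1}\mathrm{Re}\,(uX_{\alpha })_{,\bar{\alpha}}
=\mathrm{Re}\,X_{\alpha ,\bar{\alpha}}-mX\cdot \partial f.
\end{equation*}
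We have $D(\partial f)=0$ and $D(wX)=wDX+X\cdot \partial w$ for real $w$. By
the divergence theorem, $\int_{M}u\,DX=0$ when $X$ has compact support.

\smallskip
\emph{Step 1: the cancellation.} Set
\begin{align*}
A_{\alpha \beta }&=f_{\alpha \beta }+f_{\alpha }f_{\beta }, &
a_{\alpha }&=A_{\alpha \beta }f_{\bar{\beta}}
=f_{\alpha \beta }f_{\bar{\beta}}+qf_{\alpha }, \\
B_{\alpha \bar{\beta}}&=f_{\alpha \bar{\beta}}-q\delta _{\alpha \beta }, &
b_{\alpha }&=B_{\alpha \bar{\beta}}f_{\beta }
=f_{\alpha \bar{\beta}}f_{\beta }-qf_{\alpha }.
\end{align*}
Then $B$ is trace free, and
\begin{equation}
a+b=\partial q,\qquad |a|^{2}\leq q|A|^{2},\qquad |b|^{2}\leq q|B|^{2}.
\label{ab}
\end{equation}
From (\ref{ricci}) and $f_{\alpha \bar{\alpha}}=mq$ we get
\begin{equation*}
A_{\alpha \beta ,\bar{\alpha}}=mq_{\beta }+R_{\beta \bar{\gamma}}f_{\gamma }
+(m+1)qf_{\beta }+b_{\beta },\qquad
B_{\alpha \bar{\beta},\bar{\alpha}}=(m-1)q_{\bar{\beta}}.
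\end{equation*}
Also $\mathrm{Re}(A_{\alpha \beta }f_{\bar{\beta}\bar{\alpha}})
=|A|^{2}-a\cdot \partial f$ and
$B_{\alpha \bar{\beta}}f_{\beta \bar{\alpha}}=|B|^{2}$. The product rule and
the Ricci bound now give
\begin{align*}
Da&\geq |A|^{2}+\big(m\,\partial q+b-(m+1)a\big)\cdot \partial f+(m+1)q(q-1) \\
&=|A|^{2}+\big((m+2)b-\partial q\big)\cdot \partial f+(m+1)q(q-1), \\
Db&=|B|^{2}+\big((m-1)\partial q-mb\big)\cdot \partial f.
\end{align*}
For $Z=ma+(m+2)b$ the terms $b\cdot \partial f$ cancel, and we are left with
\begin{equation}
DZ\geq m|A|^{2}+(m+2)|B|^{2}+(m^{2}-2)\,\partial q\cdot \partial f
+m(m+1)q(q-1).  \label{Z}
\end{equation}

\smallskip
\emph{Step 2: the weight.} Let $k=2m(m+2)$ and consider the smooth form
\begin{equation*}
X=q^{k}Z-\frac{m^{2}-2}{k+1}\,(q^{k+1}-1)\,\partial f.
\end{equation*}
Since $D(\partial f)=0$, the second summand contributes
$-(m^{2}-2)q^{k}\,\partial q\cdot \partial f$ to $DX$. Hence (\ref{Z}) and
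(\ref{ab}) yield
\begin{equation}
DX\geq q^{k-1}P+m(m+1)q^{k+1}(q-1),  \label{X}
\end{equation}
where
\begin{align*}
P&=m|a|^{2}+(m+2)|b|^{2}+kZ\cdot (a+b) \\
&=(k+1)m|a|^{2}+2k(m+1)\,a\cdot b+(k+1)(m+2)|b|^{2}.
\end{align*}
This quadratic form is positive definite, because
\begin{equation*}
(k+1)^{2}m(m+2)-k^{2}(m+1)^{2}=(2k+1)m(m+2)-k^{2}=m(m+2)>0.
\end{equation*}
For the last term of (\ref{X}), put $N=k+2=2(m+1)^{2}$ and note that
\begin{equation*}
Nq^{N-1}(q-1)-(q^{N}-1)=(q-1)^{2}\sum_{j=1}^{N-1}jq^{j-1}\geq (q-1)^{2}.
\end{equation*}
Thus, for $c_{0}=N/(m(m+1))$ and some $\delta =\delta (m)>0$,
\begin{equation}
c_{0}\,DX\geq q^{N}-1+2\delta E,\qquad
E:=q^{k-1}\left( |a|^{2}+|b|^{2}\right) +(q-1)^{2}.  \label{E}
\end{equation}

\smallskip
\emph{Step 3: integration.} On $\mathrm{supp}\,\phi$ we have $q\leq c(m)$ by
(\ref{yau}), so the definition of $X$ shows that $|X|^{2}\leq c(m)E$ there.
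Multiply (\ref{E}) by $u\phi ^{2}$ and integrate by parts:
\begin{align*}
\int_{M}u\left( q^{N}-1+2\delta E\right) \phi ^{2}
&\leq -2c_{0}\int_{M}u\phi \,X\cdot \partial \phi \\
&\leq \delta \int_{M}uE\phi ^{2}+c(m)\int_{M}u|\nabla \phi |^{2}.
\end{align*}
If $0\leq s\leq N$, then $q^{s}-1\leq \frac{s}{N}(q^{N}-1)$ by the concavity of
$t\mapsto t^{s/N}$. Therefore
\begin{equation}
\int_{M}u(q^{s}-1)\phi ^{2}+\frac{s\delta }{N}\int_{M}uE\phi ^{2}
\leq c(m)\int_{M}u|\nabla \phi |^{2}.  \label{rem}
\end{equation}
To obtain (\ref{main}), take $s=p/2$, discard the term containing $E$, and
multiply by $(2m)^{p}$, which is at most $(2m)^{2N}$.
\end{proof}

The discarded term is what gives Theorem \ref{B}, which we also state locally.

\begin{theorem}
\label{B'}In the setting of Theorem \ref{A'}, suppose that
$\lambda _{1}(M)=m^{2}$. Then (\ref{main}) holds for every $p\geq 0$, with
$c(p,m)$ in place of $c(m)$.
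\end{theorem}

\begin{proof}
Since $\int_{M}\langle \nabla u,\nabla \phi ^{2}\rangle =0$, the hypothesis
gives
\begin{equation*}
m^{2}\int_{M}u\phi ^{2}\leq \int_{M}|\nabla (u^{1/2}\phi )|^{2}
=m^{2}\int_{M}uq\phi ^{2}+\int_{M}u|\nabla \phi |^{2}.
\end{equation*}
Together with (\ref{rem}) for $s=1$, this bounds both
$\int_{M}u(q-1)\phi ^{2}$ and $\int_{M}u(q-1)^{2}\phi ^{2}$ from above by
$c(m)\int_{M}u|\nabla \phi |^{2}$. By Theorem \ref{A'} we may assume that
$s=p/2\geq 2$. As $q\leq c(m)$, Taylor's formula gives
\begin{equation*}
q^{s}-1\leq s(q-1)+c(p,m)(q-1)^{2}.
\end{equation*}
Integrating against $u\phi ^{2}$ finishes the proof.
\end{proof}

\section{Bottom spectrum of the $p$-Laplacian\label{S2}}

As in \cite{MW}, we test $\lambda _{1,p}$ with a power of the Green's function.
We use two known facts about a complete manifold whose Ricci curvature is
bounded below.

\begin{enumerate}
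\item[(i)] If $p\geq 2$ and $\lambda _{1,p}(M)>0$, then $\lambda _{1}(M)>0$.
As observed in \cite{MW}, this follows from the work of Sung and J. Wang
\cite[Theorem 2.2 and (3.8)]{SW}.

\item[(ii)] If $\lambda _{1}(M)>0$, then the minimal positive Green's function
$G=G(x_{0},\cdot )$ exists, and $\int_{B(x_{0},R)}G\leq C(1+R)$ for all $R>0$,
by Munteanu, Sung and J. Wang \cite{MSW}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{C}]
Let $p\geq 2$, and suppose that $p\leq 4(m+1)^{2}$ or that
$\lambda _{1}(M)=m^{2}$. To prove (\ref{spec}) we may assume
$\lambda _{1,p}(M)>0$, so that (i) and (ii) apply. Let $r$ be the distance to
$x_{0}$. For $R>2$ set
\begin{equation*}
\eta =\min \{1,(2-r/R)_{+}\},\qquad \phi =\eta \min \{1,(r-1)_{+}\}.
\end{equation*}
Then $|\nabla \phi |\leq 1$, and (ii) gives $\int_{M}G|\nabla \phi |^{2}\leq C$,
where $C$ denotes constants independent of $R$. On the other hand, by
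(\ref{yau}),
\begin{equation*}
1=\int_{M}\langle \nabla G,\nabla \eta \rangle
\leq \frac{c(m)}{R}\int_{B(x_{0},2R)\setminus B(x_{0},R)}G,
\end{equation*}
so $I_{R}=\int_{M}G\phi ^{p}$ tends to infinity with $R$. Minkowski's
inequality and Theorem \ref{A'} or \ref{B'}, applied to $G$ and $\phi ^{p/2}$,
give
\begin{equation*}
\left( \lambda _{1,p}(M)I_{R}\right) ^{1/p}
\leq \Vert \nabla (G^{1/p}\phi )\Vert _{L^{p}}
\leq \frac{1}{p}\left( (2m)^{p}I_{R}+C\right) ^{1/p}+C.
\end{equation*}
Letting $R\rightarrow \infty$ proves (\ref{spec}).

If $\lambda _{1}(M)=m^{2}$, then
$m^{2}\int_{M}|\psi |^{p}\leq \frac{p^{2}}{4}\int_{M}|\psi |^{p-2}|\nabla \psi |^{2}$
for all $\psi \in C_{0}^{\infty }(M)$, and H\"{o}lder's inequality gives the
reverse of (\ref{spec}).
\end{proof}

\section{The case of equality\label{S3}}

Most of the proof of the splitting theorem \cite[Theorem 1.4]{MW} is spent on
showing that boundary terms coming from two different ends cancel. The only
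error term in (\ref{rem}) is $\int_{M}u|\nabla \phi |^{2}$, so this step can be
avoided.

\begin{proposition}
\label{R}In the setting of Theorem \ref{A}, suppose that equality holds in
(\ref{spec}) for some $p$ with $2\leq p\leq 4(m+1)^{2}$. Suppose also that there
are cut-off functions $0\leq \phi _{j}\leq 1$ with $|\nabla \phi _{j}|\leq 1$,
such that $\phi _{j}\rightarrow 1$ pointwise and
$\int_{M}u|\nabla \phi _{j}|^{2}\rightarrow 0$. Then $|\nabla \ln u|=2m$ and
\begin{equation}
u_{\alpha \bar{\beta}}=u^{-1}u_{\alpha }u_{\bar{\beta}}-mu\delta _{\alpha \beta },
\qquad u_{\alpha \beta }=\frac{m+1}{m}\,u^{-1}u_{\alpha }u_{\beta }.
\label{model}
\end{equation}
\end{proposition}

\begin{proof}
Write $\phi =\phi _{j}$ and $s=p/2$, and let $c$ denote constants depending on
$p$ and $m$. The vectors $x=\frac{1}{2m}\phi \nabla \ln u$ and
$y=\frac{p}{2m}\nabla \phi$ are bounded, so
\begin{equation*}
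|x+y|^{p}\leq |x|^{p}+p|x|^{p-2}\langle x,y\rangle +c|y|^{2}.
\end{equation*}
Testing $\lambda _{1,p}(M)$ with $u^{1/p}\phi$ gives
$\int_{M}u\phi ^{p}\leq \int_{M}u|x+y|^{p}$. Since
$\int_{M}\langle \nabla u,\nabla \phi ^{p}\rangle =0$ and
$|q^{s-1}-1|\leq c|q-1|\leq c\sqrt{E}$, it follows that
\begin{align*}
\int_{M}u(1-q^{s})\phi ^{p}
&\leq \frac{p}{4m^{2}}\int_{M}(q^{s-1}-1)\langle \nabla u,\nabla \phi ^{p}\rangle
+c\int_{M}u|\nabla \phi |^{2} \\
&\leq \frac{s\delta }{2N}\int_{M}uE\phi ^{p}+c\int_{M}u|\nabla \phi |^{2}.
\end{align*}
Adding (\ref{rem}) for the cut-off function $\phi ^{s}$, we obtain
$\int_{M}uE\phi _{j}^{p}\leq c\int_{M}u|\nabla \phi _{j}|^{2}$. By Fatou's
lemma $E=0$, that is, $q=1$ and $a=b=0$. Then $Z=0$, and (\ref{Z}) forces
$A=B=0$, which is (\ref{model}).
\end{proof}

In the situation of \cite[Theorem 1.4]{MW}, where $p\leq 2m$ and $M$ has more
than one end, the harmonic function of Li and Tam \cite{LT} admits such cut-off
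functions; they are constructed in \cite[Section 4]{MW}. The splitting is then
read off from the conclusion of Proposition \ref{R} as in \cite{M}. We leave
those two steps unchanged.

\end{document}
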